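# The Square-Root Law for the Bit-Generator

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We count the single-frequency cycles of the Bit-Generator, a perceptron with $N$ Gaussian weights that is fed its own last $N$ outputs. A square wave is a cycle exactly when a rearranged sum of the weights performs a random-walk excursion. We prove that this happens for $(c_*+o(1))\sqrt N$ frequencies with probability tending to one, and give $c_*$ as an integral. The wave numbers are asymptotically uniform and the periods are of order $N$. The number of distinct wave numbers is of order $\sqrt N$, a scaling previously seen only in simulations. We also find in closed form the perceptron of maximal stability trained on $\alpha N$ consecutive examples from such a cycle. Its error vanishes for $\alpha\ge1$, and is typically $O(1/N)$ for every $\alpha>0$. This order is sharp for small $\alpha$.

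This paper concerns the cycles of the Bit-Generator (BG), a perceptron whose input is a window of its own past outputs. Eisenstein, Kanter, Kessler and Kinzel [1] simulated it with random weights and found cycles that are nearly square waves, with a typical period polynomial in $N$. The wave numbers of these cycles, the "stable peaks", were evenly spread, and their number grew as $\sqrt N$. This scaling was left unexplained. Here we prove these laws, in sharper form, for the cycles that are exact square waves.

The structure of the cycles governs prediction. A perceptron trained on $\alpha N$ random examples has an error of order $1/\alpha$, however large $N$ is. For consecutive examples on a cycle, the error measured in [1] tends to zero with $N$. The data there indicate $1/N$, while the accompanying argument gives $1/\sqrt N$. On square-wave cycles we shall find the order $1/N$.

The BG is the recursion

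$$S_t=\operatorname{sgn}\sum_{j=1}^N W_jS_{t-j},\tag{1}$$

where the $W_j$ are independent standard Gaussians. Put $s(u)=(-1)^{\lfloor u\rfloor}$. A *square wave* is a sequence $S_t=s(\theta+\beta t)$ with $0\le\beta\le1$. Its density of sign changes is $\beta$, and its wave number is $k=\lfloor\beta N/2\rfloor$. We call $\beta$ *sustained* if, for some $\theta$, this sequence satisfies eq. (1) for all $t$. Let $Z_N$ be the number of sustained frequencies, and $SP_N$ the number of distinct wave numbers among them.

Earlier analytic work treats related systems. The generator with a continuous output was studied in [2]. The closest work is that of Schröder and Kinzel [3], who took the binary BG with weights consisting of a single Fourier mode. They related its square waves to rational numbers and argued that the periods are bounded by $2N$; part (a) below is essentially their observation. The review [4] describes the random BG through simulations, and we know of no later derivation of its scaling laws. Specially designed weights can give superpolynomial periods [5], and recent learning bounds for this recursion concern worst-case weights [6].

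Below, $\langle\cdot\rangle$ denotes an average, $\|u\|$ is the distance to the nearest integer, and $c,C$ are positive constants that may change from line to line. Fractions are in lowest terms, and $F_N$ is the set of $p/n\in[0,1]$ with $n\le N$. Distinct members of $F_N$ are at least $N^{-2}$ apart.

**Theorem 1.** *(a) Almost surely every sustained frequency is some $p/n\in F_N$. It gives one cycle of period $2n$ if $p$ is odd, and two opposite cycles of period $n$ if $p$ is even.*

*(b) Let $g$ be defined by eq. (8) below; it satisfies $cx^{-1/2}\le g(x)\le Cx^{-1/2}$. For any intervals $I,I'\subset[0,1]$,*

$$\frac1{\sqrt N}\,\#\{\text{sustained }p/n:\ n/N\in I,\ p/n\in I'\}\ \longrightarrow\ |I'|\int_I g(x)\,dx\tag{2}$$

*in $L^1$, and hence in probability. In particular $Z_N/\sqrt N\to c_*=\int_0^1g$.*

**Theorem 2.** *For large $N$, $c\sqrt N\le\langle SP_N\rangle\le C\sqrt N$. For every $\delta>0$, the same bounds hold for $SP_N$ itself with probability at least $1-\delta$, with constants depending on $\delta$.*

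The exponent has a simple origin. There are of order $n$ fractions with denominator $n$, each is sustained with probability of order $n^{-3/2}$, and $\sum_{n\le N}n^{-1/2}\sim2\sqrt N$. The difficulty is that all of these roughly $N^2$ rare events depend on the same $N$ weights.

Let us first turn the dynamics into a random walk. Define

$$H(\theta)=\tfrac12\sum_jW_j\,s(\theta-j\beta),\qquad H(\theta+1)=-H(\theta).$$

On a square wave, the field at time $t$ is $2H(\theta+\beta t)$. If $\beta$ is irrational, $H$ is constant near $0$. The phases approach $0$ modulo $2$ from both sides, where opposite outputs are required, so $\beta$ is not sustained.

If $\beta=p/n$, we may replace $\theta$ by $\lfloor n\theta\rfloor/n$. Modulo $1$, the phases then run through all multiples of $1/n$. Write $H_i=H(i/n)$. Apart from ties, which have probability zero, $\beta$ is sustained exactly on the event

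$$E_\beta=\{H_0>0,\ \dots,\ H_{n-1}>0\}.\tag{3}$$

If $n>N$, no $j\beta$ is an integer, so $H_0=H_{-1}=-H_{n-1}$ and $E_\beta$ is empty. Any period is a multiple of $n$, because the density of sign changes is $p/n$. Also $S_{t+n}=(-1)^pS_t$, and adding $p$ modulo $2n$ has one orbit for odd $p$ and two for even $p$. This proves Theorem 1(a).

For $n\le N$, put the index $j$ in *class* $r$ if $jp\equiv r\pmod n$. Let $\sigma_j=s(j\beta)$, and let $v_r$ be the sum of $\sigma_jW_j$ over class $r$. For $0\le i,r<n$ and $j$ in class $r$, the sign $s(i/n-j\beta)$ equals $\sigma_j$ if $r\le i$, and $-\sigma_j$ otherwise. Therefore

$$H_i-H_{i-1}=v_i,\qquad H_0+H_{n-1}=v_0.\tag{4}$$

The $v_r$ are independent Gaussians whose variances are the class sizes

$$\mu_r=\#\{l\in\mathbb Z:\ 0<r\gamma+l\le1/x\},\qquad x=n/N,\quad\gamma=\bar p/n,$$

where $p\bar p\equiv1\pmod n$. We use this formula for all integers $r$ and all real $x\in(0,1]$ and $\gamma$. With $M=\lfloor1/x\rfloor$, we have $\mu_0=M$ and $\mu_r\in\{M,M+1\}$.

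Let $\varphi_t$ be the centered Gaussian density of variance $t$. Let $q(y,z)$ be the density for the walk with steps $v_1,\dots,v_{n-1}$ to go from $y$ to $z$ while staying positive. Changing variables from $v_0$ to $y=H_0$ gives, for $n\ge2$,

$$\Pr(E_\beta)=2\int_0^\infty\!\!\int_0^\infty\varphi_M(y+z)\,q(y,z)\,dy\,dz.\tag{5}$$

We regard this walk as a Brownian motion observed at discrete times.

**Lemma 1.** *Observe a standard Brownian motion $X$ at times $0<t_1<t_2<\cdots$, and let $y\ge0$. At an observation time $t$, let $a(t)$ be the probability that $y+X$ has been positive at every observation so far. Let $V(t)$ be the expectation of $y+X_t$ times the indicator of this event. Put $a(0)=1$ and $V(0)=y$.*

*(i) $a(t)\le\sqrt{2\pi/t}\;V(t)$.*

*(ii) If the gaps between observations in $[t,t']$ are at most $\Gamma$, then $0\le V(t')-V(t)\le\sqrt\Gamma\,a(t)$.*

*(iii) If all gaps are at most $\Gamma$ and the last time is $\tau$, then $q(y,z)\le C(y+\sqrt\Gamma)(z+\sqrt\Gamma)\,\tau^{-3/2}$.*

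*Proof.* The survival indicator and $(y+X_t)^+$ are increasing functions of the independent increments. They are therefore positively correlated, by Harris's inequality [7]. Thus $V(t)\ge a(t)\langle X_t^+\rangle$, which is (i).

By optional stopping, $V(t')-V(t)$ is the expected depth below zero at the first failure, counted when that failure lies in $(t,t']$. A Gaussian step of variance at most $\Gamma$, started at a nonnegative point and conditioned to end below zero, has mean depth at most $\sqrt{2\Gamma/\pi}$. This gives (ii).

For $\Gamma>\tau/10$, (iii) follows from $q\le(2\pi\tau)^{-1/2}$. Otherwise cut the walk at observation times into three parts, each of duration at least $\tau/4$. Bound the middle density by $C/\sqrt\tau$. Apply (i) and (ii) to the first part and to the reversed last part. ∎

Let $V_\pm(y)$ be the limit of $V(t)$ for the step variances $\mu_{\pm1},\mu_{\pm2},\dots$. By Lemma 1,

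$$y\le V_\pm(y)\le y+\sqrt{2M},\qquad 0\le V_\pm(y)-V(t)\le C\sqrt{M/t}\,(y+\sqrt M).\tag{6}$$

We can now define

$$\kappa(x,\gamma)=2\sqrt{\frac2\pi}\int_0^\infty\!\!\int_0^\infty\varphi_M(y+z)V_+(y)V_-(z)\,dy\,dz,\tag{7}$$

$$g(x)=\frac{6x}{\pi^2}\int_0^1\kappa(x,\gamma)\,d\gamma.\tag{8}$$

By eq. (6), $\kappa$ is of order $x^{-3/2}$, which gives the stated bounds on $g$.

Lowering the barrier by $h\ge0$ replaces $\varphi_M(y+z)$ in eq. (5) by $\varphi_M(y+z-2h)$. Lemma 1(iii) then gives

$$\Pr(H_i>-h\text{ for }0\le i<n)\le C(h+\sqrt M)^3N^{-3/2},\qquad\Pr(E_\beta)\le Cn^{-3/2}.\tag{9}$$

Both bounds are trivial for $n=1$. Denominators below $\varepsilon N$ thus contribute at most $C\sqrt{\varepsilon N}$ to $\langle Z_N\rangle$. It suffices to prove eq. (2) for $n\ge\varepsilon N$. We assume this for the rest of the proof of Theorem 1, and let constants depend on $\varepsilon$.

To compare different frequencies, we approximate $E_\beta$ by an event involving few linear forms. Put $\eta=(\ln N)^{-4}$. Choose points

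$$\theta_0<0<\theta_1<\dots<\theta_K=\theta_0+1,$$

independent of $\beta$, with two properties:

* Each arc $A_l=(\theta_{l-1},\theta_l]$ has length between $1/4$ and $1$ times $\max\{1/N,\ \eta\operatorname{dist}(A_l,\mathbb Z)\}$.
* Each $\theta_l$ is at least $N^{-3}$ from every fraction with denominator at most $N$.

The second property costs only a shift of order $N^{-3}$. We have $K=O(\ln^5N)$, $H(\theta_1)=H_0$ and $H(\theta_K)=H_{n-1}$.

For an arc $A=(\theta,\theta']$, define the vector $e$ by

$$e_j=\tfrac12[s(\theta'-j\beta)-s(\theta-j\beta)],\qquad\text{so that}\qquad W\cdot e=H(\theta')-H(\theta).$$

Its entries are $\pm1$ on the block $B=\{j:j\beta\in A\bmod1\}$ and zero elsewhere. A nonempty block contains at least $n|A|/2$ classes, so $|B|\ge N|A|/4$. Empty blocks are discarded.

The arcs $A_l$ give disjoint blocks $B_l$, whose vectors span a space $\mathcal L_\beta$. Since $H(\theta_K)=-H(\theta_0)$, the event

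$$\tilde E_\beta=\{H(\theta_l)>0,\ 1\le l\le K\}\supset E_\beta$$

depends only on the projection of $W$ onto $\mathcal L_\beta$.

The probability of $\tilde E_\beta$ is given by eq. (5) with fewer observation times. None of the first or last $c/\eta$ observations is omitted, and at time $t$ from either end the gaps are $O(1+\eta t)$. By Lemma 1(i) and (ii), each doubling of the time beyond $c/\eta$ multiplies $V$ by at most $1+C\sqrt\eta$. There are $O(\ln N)$ doublings, so

$$V(t')\le(1+o(1))\,V(t)\qquad\text{for }t'\ge t\ge c/\eta.\tag{10}$$

**Lemma 2.** *Uniformly for $n\ge\varepsilon N$, both $\Pr(E_\beta)$ and $\Pr(\tilde E_\beta)$ equal $(\kappa(n/N,\bar p/n)+o(1))N^{-3/2}$.*

*Proof.* By reflection, Brownian motion that stays positive at all times has the density

$$q^0_\tau(Y,Z)=\varphi_\tau(Y-Z)\,(1-e^{-2YZ/\tau})\le\sqrt{2/\pi}\;YZ\,\tau^{-3/2}.$$

The two sides are asymptotic as $\tau\to\infty$ with $Y,Z$ fixed.

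For a lower bound on $\Pr(E_\beta)$, keep the first and last $L$ steps and require positivity at all times between them. For fixed $L$, the variances at the ends take finitely many values. Fatou's lemma therefore gives, uniformly, the claimed lower bound with $V_\pm$ replaced by their values after $L$ steps. Now let $L\to\infty$ and use eq. (6).

For an upper bound on $\Pr(\tilde E_\beta)$, cut at observation times of order $N/\ln N$ from both ends. The middle part has duration $\tau=(1-o(1))N$ and gaps at most $C\eta N$. Put $h=C'\sqrt{\eta N\ln N}$ with $C'$ large. Given positive observed values, the Brownian bridge in any one gap reaches $-h$ with probability at most $\exp(-2h^2/C\eta N)\le N^{-2}$. The middle density is thus at most $(1+o(1))\,q^0_\tau(Y+h,Z+h)$.

Averaging $Y+h$ over the surviving first part gives $V+ha$. By Lemma 1(i) this is $V(1+O(\sqrt\eta\ln N))$, and by eq. (10) it is at most $(1+o(1))V_+(y)$. The last part is treated in the same way. Substitute these bounds in eq. (5). ∎

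The mean of the left side of eq. (2) now follows by counting fractions. For fixed integers $(l,l')\ne(0,0)$, the Weil–Estermann bound [8] on Kloosterman sums states that

$$\Big|\sum_{p\bmod n,\ \gcd(p,n)=1}e^{2\pi i(lp+l'\bar p)/n}\Big|\le n^{1/2+o(1)}.$$

Hence the points $(p/n,\bar p/n)$ become equidistributed in the unit square. There are asymptotically $3x^2N^2/\pi^2$ fractions with denominator at most $xN$. The triples $(n/N,p/n,\bar p/n)$, each with mass $N^{-2}$, therefore converge to the measure $(6/\pi^2)\,x\,dx\,d\beta\,d\gamma$.

By eq. (6), on $x\ge\varepsilon$ the function $\kappa$ is a uniform limit of functions of finitely many $\mu_r$. It is thus bounded and continuous almost everywhere. Lemma 2 shows that the mean converges to the right side of eq. (2).

It remains to show that the variance of the count is $o(N)$. For subspaces $\mathcal L,\mathcal L'\subset\mathbb R^N$, let $\rho(\mathcal L,\mathcal L')$ be the largest inner product of unit vectors in them. We use Gaussian hypercontractivity [9] in the following form. If $f,f'\ge0$ depend only on the projections of $W$ onto these subspaces, and $\rho(\mathcal L,\mathcal L')\le\rho$, then

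$$\langle ff'\rangle\le\|f\|_{1+\rho}\,\|f'\|_{1+\rho}.\tag{11}$$

Put $\rho_0=(\ln N)^{-2}$. Suppose two such events have probabilities at most $P$ and $P'$, with $PP'\ge N^{-4}$, and that $\rho\le\rho_0$. Then eq. (11) bounds their joint probability by $(1+o(1))PP'$. The next lemma limits the number of correlated frequencies.

**Lemma 3.** *Let $A$ be an arc with endpoints among the $\theta_l$, and let $e(\beta)$ be its vector. For every unit vector $u$ and every $\delta$-spaced set $\mathcal R\subset F_N$,*

$$\sum_{\beta\in\mathcal R}(u\cdot e(\beta))^2\le N^{o(1)}(N+|A|/\delta).$$

*Proof.* We have $e_j=\psi(j\beta)$, where $\psi$ is a step function of period $2$. Its Fourier coefficients satisfy $c_0=0$, $|c_\ell|\le1/|\ell|$ and $\sum|c_\ell|^2=|A|$. Each $j\beta$ is at least $N^{-3}$ from the jumps. By summation by parts, truncating the series at $|\ell|\le N^6$ changes each entry by $O(N^{-3})$, which is negligible.

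The range $Q\le|\ell|<2Q$ contributes $\sum_\nu b_\nu e^{i\pi\nu\beta}$ to $u\cdot e(\beta)$, where $b_\nu=\sum_{j\ell=\nu}u_jc_\ell$ and $|\nu|\le2QN$. Each $\nu$ has $N^{o(1)}$ divisors, so by Cauchy–Schwarz

$$\sum_\nu|b_\nu|^2\le N^{o(1)}\min(|A|,1/Q).$$

The large sieve [10] states that a trigonometric polynomial with $L$ consecutive frequencies has sum of squared moduli at most $(L+1/\delta')\sum|b_\nu|^2$ over points that are $\delta'$-spaced modulo $1$. Apply it to the points $\beta/2$. Each of the $O(\ln N)$ dyadic ranges gives at most $N^{o(1)}(N+|A|/\delta)$, and Cauchy–Schwarz combines them. ∎

For correlated frequencies we use two weaker consequences of $E_\beta$. By eq. (4), on $E_\beta$ both $H_0$ and $H_{n-1}$ lie in $(0,v_0)$.

The first consequence has short range. For an integer $0\le b<n/2$, the event $E_\beta$ implies

$$G_b(\beta)=\{v_0+v_1+\dots+v_i>0\ \text{ and }\ v_0-v_{n-1}-\dots-v_{n-i}>0\ \text{ for }0\le i\le b\}.$$

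This event depends only on the weights in $J_b(\beta)=\{j:\|j\beta\|\le b/n\}$. Given $v_0$, its two walks are independent, so Lemma 1 gives

$$\Pr(G_b)\le C/(1+b).\tag{12}$$

The second has long range. Keep only $\theta_0$, $\theta_K$ and the *interior* points $\theta_l\in[N^{-1/4},1/2]$. The resulting arcs have length at least $N^{-1/4-o(1)}$, and their vectors span a space $\mathcal L^*_\beta$. Unless $|v_0|>\ln N$, which has probability $O(N^{-10})$, the event $E_\beta$ implies

$$G^*(\beta)=\{|H(\theta_0)|\le\ln N,\ \ H(\theta_l)>H(\theta_0)\text{ at all interior points}\}.$$

This event depends only on $\mathcal L_\beta^*$. For the walk $H(\theta_l)-H(\theta_0)$, we have $V=O(N^{3/8})$ at the first interior point, and by eq. (10) also at the last. By Lemma 1(i), the second condition has probability $O(N^{-1/8})$. Given this walk, $-2H(\theta_0)=H(\theta_K)-H(\theta_0)$ still has variance at least $cN$. Thus

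$$\Pr(G^*)\le N^{-5/8+o(1)}.\tag{13}$$

Now $\rho^2$ is at most the sum of the squared inner products between two orthonormal bases. Use the normalized block vectors, with $|B|\ge N|A|/4$. For fixed $\beta$, Lemma 3 gives

$$\sum_{\beta'}\rho(\mathcal L_\beta,\mathcal L_{\beta'})^2\le N^{1+o(1)},\qquad\sum_{\beta'\in\mathcal R}\rho(\mathcal L_\beta,\mathcal L^*_{\beta'})^2\le N^{1/4+o(1)},\tag{14}$$

where $\mathcal R$ is any $1/N$-spaced set. We divide the ordered pairs $(\beta,\beta')$, including the diagonal, into three kinds.

(1) Suppose $\rho(\mathcal L_\beta,\mathcal L_{\beta'})\le\rho_0$. Apply eq. (11) to $\tilde E_\beta$ and $\tilde E_{\beta'}$. By Lemma 2,

$$\Pr(E_\beta\cap E_{\beta'})\le(1+o(1))\Pr(E_\beta)\Pr(E_{\beta'}).$$

(2) Suppose instead that $\rho(\mathcal L_\beta,\mathcal L_{\beta'})>\rho_0$ but $\rho(\mathcal L_\beta,\mathcal L^*_{\beta'})\le\rho_0$. By eq. (14) there are at most $N^{3+o(1)}$ such pairs. Applying eqs. (11) and (13) to $\tilde E_\beta$ and $G^*(\beta')$ bounds each joint probability by $N^{-3/2-5/8+o(1)}$. The total is at most $N^{7/8+o(1)}$.

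(3) Suppose $\rho(\mathcal L_\beta,\mathcal L^*_{\beta'})>\rho_0$. For fixed $\beta$, apply eq. (14) to a maximal $1/N$-spaced set of such $\beta'$. It follows that they are covered by $N^{1/4+o(1)}$ intervals of length $2/N$. Fix one such interval $I$.

For $b=1,2,4,\dots\le\varepsilon N/4$, let $\rho_b$ be the correlation between $\mathcal L_\beta$ and the coordinate subspace of $J_b(\beta')$. Since the blocks of $\beta$ are disjoint,

$$\rho_b^2\le\max_l\frac{|B_l\cap J_b(\beta')|}{|B_l|}.\tag{15}$$

The condition $j\in J_b(\beta')$ confines $\beta'\in I$ to $O(1)$ intervals of length $Cb/(jN)$. These contain at most $CbN/j$ members of $F_N$. Bounding the maximum in eq. (15) by a sum, we find that $\rho_b>\rho_0$ for at most $Cb\Lambda_\beta/\rho_0^2$ frequencies in $I$, where

$$\Lambda_\beta=\sum_l\frac1{|B_l|}\sum_{j\in B_l}\frac Nj\ \ge1.$$

Assign to $\beta'$ the smallest $b$ with $\rho_b>\rho_0$. Eqs. (11) and (12), applied to $\tilde E_\beta$ and $G_{b/2}(\beta')$, bound the joint probability by $CN^{-3/2}/b$. For $b=1$ this bound is trivial. If there is no such $b$, the largest one gives the bound $CN^{-5/2}$, and $I$ contains only $O(N)$ fractions. Summing over $b$, the interval contributes at most $N^{-3/2+o(1)}\Lambda_\beta$.

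By the spacing of $F_N$ again, a given $j$ lies in $B_l$ for at most $CN^2|A_l|$ values of $\beta$. Hence $\sum_\beta\Lambda_\beta\le CKN^2\ln N$, and the third kind contributes at most $N^{3/4+o(1)}$.

For any family of frequencies with $n\ge\varepsilon N$, the second moment of the count is therefore at most $(1+o(1))$ times its squared mean, plus $o(N)$. The mean is $O(\sqrt N)$, so the variance is $o(N)$. This completes the proof of Theorem 1. ∎

Let us next count the peaks. About $N$ fractions share each wave number, so we must exclude that the sustained frequencies gather in a few large clusters.

*Proof of Theorem 2.* The upper bounds follow from $SP_N\le Z_N$. For the lower bounds, put $M_0=10^4$ and restrict to denominators in $(N/2M_0,\,N/M_0]$. Take distinct $\beta=p/n$ and $\beta'=p'/n'$ with $|\beta-\beta'|\le1/(20N)$. Put $D=|p'n-pn'|=nn'|\beta-\beta'|$. We claim that

$$\Pr(E_\beta\cap E_{\beta'})\le CN^{-3/2}D^{-4/3}.\tag{16}$$

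Let $b=\lfloor D/4\rfloor$ and $R=3M_0D\le3n/20$. Call the weights in $J_R(\beta)$ *local*, and use primes for quantities belonging to $\beta'$. Since $|j\beta-j\beta'|\le2M_0D/n$, both the event $G'=G_b(\beta')$ and the linear form $H_0-H_0'$ involve only local weights.

Let $f$ be the conditional probability of $E_\beta$ given the local weights. Integrate over $H_0\in(0,v_0)$ and apply Lemma 1(iii) to the nonlocal steps. Reading class indices modulo $n$, we get

$$f\le CN^{-3/2}\Big(1+\sum_{|r|\le R}|v_r|\Big)^3.$$

Thus $\|f\|_2\le CN^{-3/2}D^3$, while $\|f\|_1\le CN^{-3/2}$ by eq. (9). Since $0<H_0<v_0$ and $0<H_0'<v_0'$ on the joint event,

$$\Pr(E_\beta\cap E_{\beta'})\le\big\langle f\,\mathbf 1_{G'}\,\mathbf 1\{|H_0-H_0'|\le|v_0|+|v_0'|\}\big\rangle.\tag{17}$$

Condition on all the $v_r$ and on the weights in $J_b(\beta')$. We show that $H_0-H'_0$ retains variance at least $D/2$. Take $\beta'>\beta$; the other case is symmetric. There are at least $D$ integers $r$ with

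$$2nD/n'\le r\le(N-2n)D/n',$$

and all satisfy $r\le n/20$. In class $-r$ we have $j\beta=\ell_j-r/n$ with $\ell_j$ an integer, and

$$j\beta'-\ell_j=(jD/n'-r)/n.$$

For the first member $j_1\le n$ of the class, this lies in $[-1/20,-D/n']$. For the last member $j_2>N-n$, it lies in $[D/n',1/20]$. Neither index is in $J_b(\beta')$. The coefficient of $H_0-H_0'$ is $0$ at $j_1$ and $\pm1$ at $j_2$.

The vector with entries $\sigma_{j_1}$ and $-\sigma_{j_2}$ at these two places is orthogonal to everything on which we conditioned. It contributes $1/2$ to the conditional variance. Different $r$ give orthogonal vectors, which proves the variance bound. We may therefore replace the last indicator in eq. (17) by $CD^{-1/2}(1+|v_0|)(1+|v_0'|)$.

Two members of one class of $\beta$ have values of $j\beta'$ at distance at least $D/n'>2b/n'$ modulo $1$. Each class thus meets $J_b(\beta')$ at most once, and it has at least $M_0$ members. As in eq. (15), the correlation between the $v_r$ and the weights in $J_b(\beta')$ is at most $M_0^{-1/2}=0.01$. Eq. (11) and Hölder's inequality give

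$$\Pr(E_\beta\cap E_{\beta'})\le CD^{-1/2}\,\|f\|_{1.02}\,\Pr(G')^{1/1.02}\le CN^{-3/2}D^{-0.5+0.12-0.98}.$$

The last step interpolates between $\|f\|_1$ and $\|f\|_2$ and uses eq. (12). This proves eq. (16).

Given $\beta$, the signed value of $p'n-pn'$ fixes $n'$ modulo $n$, and hence fixes $\beta'$. Let $Y$ count the ordered pairs of sustained frequencies in our range that are within $1/(20N)$ of each other, including the diagonal. Since $\sum D^{-4/3}$ converges, $\langle Y\rangle\le C\sqrt N$.

By Theorem 1, the number $Z'$ of sustained frequencies in this range exceeds $c\sqrt N$ with probability tending to one. Divide $[0,1]$ into cells of length $1/(20N)$. By Cauchy–Schwarz at least $Z'^2/Y$ cells are occupied, and one wave number accounts for at most $41$ cells. So $SP_N\ge Z'^2/(41Y)$. Markov's inequality for $Y$ gives the lower bound in probability, and hence in the mean. ∎

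The cycles observed in [1] usually contain defects. A small number of defects does not change the exponent, in the following sense.

**Proposition.** *Let $d\ge1$. Consider the $p/n\in F_N$ for which some cycle satisfies $S_{t+n}=(-1)^pS_t$ and differs from a square wave of frequency $p/n$ in at most $d$ of every $n$ consecutive bits. Their expected number is at most $Cd^3(\ln N)^{3/2}\sqrt N$.*

*Proof.* Put $v_{\max}=\max_r|v_r|$. Each defective phase changes every field by at most $2v_{\max}$. Hence $H_i\ge-dv_{\max}$ at every phase without a defect. If $n>d$, every phase is within $d$ steps of such a phase, so $H_i\ge-2dv_{\max}$ throughout. If $n\le d$, this bound is automatic.

Except with probability $O(N^{-2})$, we have $v_{\max}\le C\sqrt{M\ln N}$ for all frequencies at once. Now sum the first bound in eq. (9) over $F_N$. ∎

We now turn to generalization. The student receives $m$ consecutive input/output pairs, starting at a uniformly random point of a square-wave cycle. It chooses the weights of maximal stability [11], that is, of largest margin. Let $\epsilon_g(\ell)$ be the probability that, given the true input, it errs on the $\ell$-th later output. Put $\epsilon_g^{\max}=\max_\ell\epsilon_g(\ell)$.

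**Theorem 3.** *(a) If $m\ge n$, the student regenerates the cycle, and hence its period, without error. This holds for every square-wave cycle when $m\ge N$.*

*(b) For every $m\ge1$ and $\nu>0$, the expected number of sustained frequencies with $\epsilon_g^{\max}>\nu/m$ is at most $C\sqrt N/\nu$. The expected sum of $\epsilon_g^{\max}$ over all sustained frequencies is at most $C\sqrt N\,(1+\ln m)/m$.*

*(c) If $n\ge24m$, the average of $\epsilon_g(\ell)$ over one period is at least $1/(128m)$.*

*Proof.* At phase $i\in\{0,\dots,n-1\}$, the input multiplied by its label is the vector $\xi_i$ with entries $s(i/n-j\beta)$. Let $i_-$ and $i_+$ be the smallest and largest training phases, and put

$$u=\tfrac12(\xi_{i_-}+\xi_{i_+}).\tag{18}$$

Thus $u_j=\sigma_j$ in the classes $r\le i_-$, $u_j=-\sigma_j$ in the classes $r>i_+$, and $u_j=0$ otherwise. It follows that $u\cdot\xi_i=|u|^2>0$ for all $i_-\le i\le i_+$, so $u$ has margin $|u|$.

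Any unit vector $u'$ has margin at most $\frac12(u'\cdot\xi_{i_-}+u'\cdot\xi_{i_+})=u'\cdot u\le|u|$, with equality only if it is parallel to $u$. So eq. (18) is the student. For $m\ge n$ every phase is a training phase, which proves (a).

Place the phases on a circle. An error requires the test phase and the cut between $n-1$ and $0$ to fall in the same gap between training phases. The random start makes the position of the cut uniform. Hence $\epsilon_g^{\max}$ is at most the largest gap between the points $t\beta\bmod1$, $0\le t<m$.

Let $n>m$, and let $Q$ be the least positive integer with $\|Q\beta\|<1/m$. By Dirichlet's theorem $Q\le m$, and by minimality the integer nearest to $Q\beta$ is coprime to $Q$. Every multiple of $1/Q$ is then within $1/m$ of one of the first $Q$ points, so $\epsilon_g^{\max}\le3/Q$.

For fixed $n$ and $Q$, the residue $Qp\bmod n$ is a nonzero multiple of $\gcd(Q,n)$, and each value arises from at most $\gcd(Q,n)$ numerators. So at most $2n/m$ numerators have this $Q$. Consequently at most $6n/\nu$ numerators have $\epsilon_g^{\max}>\nu/m$, and the sum of $\epsilon_g^{\max}$ over $p$ is at most $6n(1+\ln m)/m$. Multiplying by eq. (9) and summing over $n$ proves (b).

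For (c), suppose the cut lies in a gap of $\Delta$ lattice steps. Put $i'=n-1-i_+$, so that $i_-=\Delta-1-i'$. For $i<i_-$, the bounds $M\le\mu_r\le2M$ give

$$u\cdot\xi_i=\sum_{r\le i}\mu_r+\sum_{r>i_+}\mu_r-\sum_{i<r\le i_-}\mu_r\ \le\ M\,[3(i+i'+1)-\Delta].$$

If $\Delta\ge12$, this is negative for at least $\Delta^2/32$ pairs $(i,i')$. Averaged over a period, each pair of cut position and test phase has probability $1/n^2$. There are $m$ gaps, and those with $\Delta\ge12$ have total length at least $n/2$. Their squares therefore sum to at least $n^2/(4m)$, which proves (c). ∎

Take $m=\alpha N$ and combine Theorems 1 and 3. For $\alpha\le1$, an asymptotic fraction at least $c_*^{-1}\int_0^\alpha g\ge c\sqrt\alpha$ of the sustained frequencies is learned exactly. For all but a fraction $O(1/\nu)$, the error is at most $\nu/(\alpha N)$ at every horizon. For $\alpha<1/24$, a positive fraction has period-averaged error at least $1/(128\alpha N)$. When $m\ge n$, the student of eq. (18) is supported on the lags $n,2n,\dots$. It reproduces the cycle while retaining only one direction of the teacher's weight vector.

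We close with what is not proved. Our theorems count cycles and do not measure their basins of attraction. They do not show that a random initial state reaches a square wave, or that the peaks found by the search procedure of [1] are the same set as ours. For the wave numbers carried by all cycles, Theorem 2 is a lower bound, and the Proposition matches its exponent only for $N^{o(1)}$ defects and $n\le N$. Cycles with many defects, and weights that are not Gaussian, remain open.

## 1. Acknowledgements

The model and the scaling laws examined here come from [1], and the connection with rational frequencies from [3]. The exponent $3/2$ for excursions with identically distributed steps is classical. The use of $V(t)$ for unequal steps, and of positive correlation to bound survival probabilities, follows Denisov, Sakhanenko and Wachtel [12].
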